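\documentclass{amsart}
\usepackage{amsfonts, amsthm, amssymb, mathtools, hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Multisections of quadric bundles]{Degree two rational multisections of quadric bundles with exponentially large discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a quadric bundle over $\PP^n_k$ with a constant subform of rank $r$, coefficients of degree at most $2^r$, and a $k$-point on a smooth fiber admits a rational multisection of degree at most two. Here $k$ is any field of characteristic different from $2$. Thus a variety $q(x)=f(t)$ with such a point is unirational as soon as the quadratic form $q$ has rank at least $\log_2\deg f$, whereas the published criteria over arbitrary fields need the rank to be linear in the degree. Over $\CC$ we obtain base point free linear systems of quadric bundles, all unirational, whose discriminant is an exponentially large multiple of the anticanonical class of the base. We do not settle Iskovskikh's conjecture on conic bundles.
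\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about unirationality are open in characteristic zero. The geometric one asks whether every rationally connected complex variety is unirational. The arithmetic one asks whether a smooth variety over a field $k$ that is unirational over $\bar k$ and has a $k$-point must be unirational over $k$ (see \cite{CT99}). The two are linked: to parametrize a complex variety, one usually fibers it over a rational base and parametrizes the generic fiber over the function field.

Conic bundles and quadric bundles are the standard test cases, and their complexity is measured by the degree of the discriminant. A conic bundle over $\PP^1_k$ with a $k$-point and at most seven singular fibers is unirational \cite[Corollary 8]{KollarMella}, and Mestre treated certain bundles with eight singular fibers \cite{Mestre}. In the other direction, Iskovskikh conjectured that sufficiently general conic bundles over $\PP^2_\CC$ with large discriminant are not unirational (see \cite[\S14.2]{Prokhorov}). Diller, Ji, and Riedl recently showed that they have no rational multisection of degree two when the discriminant is very general of degree at least $18$ \cite{DJR}.

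For quadric bundles of rank $N$ over $\PP^1$, the analogue of the bound seven is the condition that the anticanonical class have positive top self-intersection. This holds exactly when the discriminant has degree less than $4(N-1)$. Massarenti proved unirationality in much of this range, and deduced results over higher-dimensional bases \cite{Massarenti}. The goal of this paper is to show that unirationality can persist exponentially far beyond it.

We say that a quadric bundle over $\PP^n$ has type $(e_1,\dots,e_N)$ if it is given by a symmetric $N\times N$ matrix whose $(i,j)$ entry is a form of degree $e_i+e_j$. Its discriminant then has degree $2\sum e_i$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $\neq 2$, and let $\pi\colon X\to\PP^n_k$ be a quadric bundle of type $(e_1,\dots,e_N)$. Suppose that for some $r\geq 1$ we have
\[
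e_1=\dots=e_r=0 \qquad\text{and}\qquad e_j\leq 2^{r-1}\ \text{ for all } j.
\]
If some smooth fiber of $\pi$ has a $k$-point, then $\pi$ admits a rational multisection of degree at most $2$. In particular, $X$ is unirational over $k$.
\end{thm}

There is no generality assumption and no restriction on $n$. When $k$ is infinite, the $k$-point is necessary for unirationality. The simplest case is that of the higher-dimensional analogues of Ch\^atelet surfaces.

\begin{cor}\label{cor:chatelet}
Let $k$ be an infinite field of characteristic $\neq 2$, let $q$ be a nondegenerate quadratic form of rank $r\geq 2$ over $k$, and let $f\in k[t_1,\dots,t_n]$ be a nonzero polynomial of degree at most $2^r$. Then the variety
\[
q(x_1,\dots,x_r)=f(t_1,\dots,t_n)
\]
is unirational over $k$ if and only if it has a $k$-point at which $f\neq 0$.
\end{cor}

Taking $k$ to be a function field gives complex quadric bundles whose discriminant is exponentially large in every direction.

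\begin{thm}\label{thm:complex}
Let $r\geq 2$ and $e=2^{r-1}$. Every quadric bundle $\pi\colon X\to\PP^n_\CC\times\PP^n_\CC$ of type $\OO(e,0)^{\oplus r}\oplus\OO(0,e)^{\oplus r}$ admits a rational multisection of degree at most $2$, and so is unirational. The fibers have dimension $2r-2$ and the discriminant has bidegree $(r2^r,r2^r)$. A general such $X$ is smooth, and if $2^n>r$, then a very general one has no rational section.
\end{thm}

These results fall short of the two questions above. We do not produce a rationally connected variety that is not unirational, and for conic bundles Theorem~\ref{thm:main} only recovers known cases. What they show is that an analogue of Iskovskikh's conjecture, or of the theorem of \cite{DJR}, for general quadric bundles of every type would need a lower bound on the discriminant that is exponential in the rank. We do not know whether the bound $2^r$ is necessary. Even for $r=4$, ruling out multisections of degree two in a single example of a simple shape would answer the arithmetic question negatively (see Proposition~\ref{prop:beyond}).

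There has been previous work with no bound on the degree, but over special fields. By the Tsen--Lang theorem, a quadric bundle of rank greater than $2^n$ over a complex $n$-fold has a rational section \cite{Lang}. Bundles over $\PP^1$ with a rational point have been studied over large arithmetic fields by Yanchevski\u{\i} \cite{Yanchevskii}, over local fields by Koll\'ar \cite{Kollar99}, and over quasi-finite fields by Boughattas \cite{Boughattas}. Schreieder used multisections of degree two, in a case where one coefficient has degree at most two, to construct unirational quadric bundles that are not stably rational \cite{Schreieder}.

Our proof is short and explicit. It rests on the repeated extraction of approximate square roots, a classical device that is used in the strict Waring problem for polynomials \cite{GallardoVaserstein, BodinCar}; a single such step appears in the formulas of \cite{KollarMella}. The point we add is that the last coefficient of each approximate root can be used to prescribe the first coefficient of the remainder. As a result each step halves the degree and uses only one variable of $q$, even when $q$ is anisotropic and nothing is known about the values it represents.

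The paper is organized as follows. In Section~\ref{sec:bundles} we fix terminology and reduce to equations of the form $q(x)=f(t)$. In Section~\ref{sec:roots} we prove the polynomial identity that produces the multisection. In Section~\ref{sec:multisections} we prove the results stated above, give a stronger statement for Pfister forms, and discuss larger degrees.

Throughout, all fields have characteristic different from $2$. Rationality and unirationality are always meant over the ground field. We use the same letter for a quadratic form and its symmetric bilinear form, so that $q(x)=q(x,x)$.

\section{Quadric bundles}\label{sec:bundles}

In this section, we recall the relevant definitions and give a normal form for the bundles in Theorem~\ref{thm:main}. For a reference on quadratic forms, see \cite{Lam}.

\begin{defn}
Let $B$ be a smooth projective rational variety over $k$, and let $L_1,\dots,L_N$ be globally generated line bundles on $B$, with $N\geq 3$. Let $\varphi=(\varphi_{ij})$ be a symmetric matrix with $\varphi_{ij}\in H^0(B,L_i\otimes L_j)$ and $\det\varphi\neq 0$. The equation $\sum\varphi_{ij}x_ix_j=0$ defines a hypersurface in the projective bundle of lines in $\bigoplus L_i^{-1}$. Its unique component $X$ that dominates $B$, with the projection $\pi\colon X\to B$, is a \defi{quadric bundle of type} $\bigoplus L_i$. The \defi{discriminant} is the divisor $\{\det\varphi=0\}$, and the \defi{smooth fibers} are the fibers over its complement.

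A \defi{rational multisection of degree $d$} is a dominant rational map $S\dashrightarrow B$ of degree $d$ from a rational variety such that $\varphi$ is isotropic over $k(S)$.
\end{defn}

We do not require $\pi$ to be flat. For $B=\PP^n$ and $L_i=\OO(e_i)$, we recover the bundles of type $(e_1,\dots,e_N)$ from the introduction. We will use the easy direction of the Enriques criterion.

\begin{prop}[{see \cite[Proposition 10.1.1]{IskovskikhProkhorov}}]\label{prop:enriques}
If a quadric bundle $\pi\colon X\to B$ admits a rational multisection of degree $d$, then there is a dominant rational map $\PP^{\dim X}\dashrightarrow X$ of degree $d$.
\end{prop}

\begin{proof}
Over $k(S)$, the generic fiber of $\pi$ becomes a smooth quadric with a rational point. Its function field is therefore purely transcendental over $k(S)$, hence over $k$, and it has degree $d$ over $k(X)$.
\end{proof}

The next lemma concentrates the dependence on the base in a single coefficient.

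\begin{lem}\label{lem:normal-form}
In the setting of Theorem~\ref{thm:main}, choose affine coordinates $t=(t_1,\dots,t_n)$ such that the fiber over $t=0$ is smooth and has a $k$-point. Then at least one of the following holds.
\begin{enumerate}
\item The form $\varphi$ is isotropic over $k(t)$.
\item Over $k(t)$, the form $\varphi$ contains a subform $\langle a_1,\dots,a_r,-f\rangle$, where $a_i\in k^\times$ and $f\in k[t]$ satisfies $\deg f\leq 2^r$ and $f(0)=a_1$.
\end{enumerate}
\end{lem}

\begin{proof}
In these coordinates $\varphi_{ij}$ is a polynomial of degree at most $e_i+e_j$. Let $V\subset k^N$ be the span of the first $r$ basis vectors. The restriction $q=\varphi|_V$ does not depend on $t$. If $q$ has a nontrivial zero, then (1) holds. So assume that $q$ is anisotropic, and in particular nondegenerate.

The form $\varphi_0=\varphi|_{t=0}$ is nondegenerate and isotropic, so its isotropic vectors span $k^N$. Hence there is a vector $v\in k^N$ with $\varphi_0(v)=0$ that is not orthogonal to $V$ for $\varphi_0$. The linear form $x\mapsto\varphi(x,v)$ on $V$ has coefficients of degree at most $2^{r-1}$ in $t$. Since $q$ is constant and nondegenerate, there is a vector $p\in V\otimes k[t]$ of degree at most $2^{r-1}$ such that
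\[
\varphi(x,v)=q(x,p)\qquad\text{for all }x\in V.
\]
By the choice of $v$ we have $p(0)\neq 0$. The vector $v-p$ is orthogonal to $V$ for $\varphi$, and
\[
f\coloneqq-\varphi(v-p)=q(p)-\varphi(v)
\]
has degree at most $2^r$. Moreover $f(0)=q(p(0))\neq 0$. Completing $p(0)$ to an orthogonal basis of $V$, we get $q\cong\langle a_1,\dots,a_r\rangle$ with $a_1=f(0)$, so (2) holds.
\end{proof}

\section{Approximate square roots}\label{sec:roots}

Here we work with polynomials in one variable $t$ over a field $K$. We devote this section to the following identity.

\begin{prop}\label{prop:identity}
Let $a_1,\dots,a_r\in K^\times$, and let $f\in K[t]$ satisfy $\deg f\leq 2^r$ and $f(0)=a_1$. Set $\ell=2^{r-1}-1$. Then there are $P_1,\dots,P_{r-1}\in K[t]$ and $b,c\in K$ such that
\begin{equation}\label{eqn:identity}
f=a_1P_1^2+\dots+a_{r-1}P_{r-1}^2+a_r\,t^{2\ell}\,(1+bt+ct^2).
\end{equation}
\end{prop}

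The proof iterates a single step, which halves the degree and replaces the constant term by any value we choose.

\begin{lem}\label{lem:halving}
Let $a,a'\in K^\times$ and $j\geq 1$. Let $h\in K[t]$ satisfy $\deg h\leq 2j$ and $h(0)=a$. Then there are polynomials $A,h_1\in K[t]$ of degree at most $j$ such that
\[
h=aA^2+t^jh_1\qquad\text{and}\qquad h_1(0)=a'.
\]
\end{lem}

\begin{proof}
The polynomial $(h-a't^j)/a$ has constant term $1$. Since $2$ is invertible, it has a square root in $K[[t]]$. Let $A$ be the sum of the terms of degree at most $j$ in this square root. Then
\[
h-aA^2\equiv a't^j \pmod{t^{j+1}},
\]
so $h_1=(h-aA^2)/t^j$ is a polynomial with constant term $a'$. Both $h$ and $A^2$ have degree at most $2j$, so $\deg h_1\leq j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
Set $f_1=f$. Suppose that $i<r$ and that we have constructed $f_i$ with $\deg f_i\leq 2^{r-i+1}$ and $f_i(0)=a_i$. Lemma~\ref{lem:halving} with $j=2^{r-i}$ gives
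\begin{equation}\label{eqn:step}
f_i=a_iA_i^2+t^{2^{r-i}}f_{i+1},\qquad \deg f_{i+1}\leq 2^{r-i},\qquad f_{i+1}(0)=a_{i+1}.
\end{equation}
After $r-1$ steps we reach a polynomial $f_r$ of degree at most $2$ with constant term $a_r$. We write it as $a_r(1+bt+ct^2)$.

For $1\leq i\leq r$, let $\ell_i=2^{r-1}-2^{r-i}$. These are integers with $\ell_1=0$, $\ell_r=\ell$, and $2\ell_{i+1}=2\ell_i+2^{r-i}$. Multiplying \eqref{eqn:step} by $t^{2\ell_i}$ gives
\[
t^{2\ell_i}f_i-t^{2\ell_{i+1}}f_{i+1}=a_i\,(t^{\ell_i}A_i)^2.
\]
Summing over $i<r$ yields \eqref{eqn:identity} with $P_i=t^{\ell_i}A_i$.
\end{proof}

The last term of \eqref{eqn:identity} becomes $a_r$ times a square on a conic, and this conic has a rational point.

\begin{cor}\label{cor:conic}
In the setting of Proposition~\ref{prop:identity}, let $F=K(t,z)$, where $z^2=1+bt+ct^2$. Then $[F:K(t)]\leq 2$, the field $F$ is the function field of $\PP^1_K$, and this curve has a $K$-point lying over $t=0$. The form $\langle a_1,\dots,a_r\rangle$ takes the value $f$ at the vector
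\begin{equation}\label{eqn:vector}
x=(P_1,\dots,P_{r-1},t^\ell z)\in F^r.
\end{equation}
\end{cor}

\begin{proof}
The last assertion restates \eqref{eqn:identity}. If $1+bt+ct^2$ is a square in $K(t)$, then $F=K(t)$ and the rest is clear. Otherwise, set $u=(z-1)/t$. Expanding $(1+ut)^2=1+bt+ct^2$ gives
\[
t\,(u^2-c)=b-2u.
\]
If $u^2=c$, then $b=2u$, and $1+bt+ct^2=(1+bt/2)^2$ is a square. So $u^2\neq c$. Hence $t$ and $z=1+ut$ lie in $K(u)$, that is, $F=K(u)$. The smooth point $(t,z)=(0,1)$ of the conic is the required $K$-point.
\end{proof}

The following example shows that the quadratic extension cannot be avoided.

\begin{exmp}
Take $K=\mathbb Q$, $r=3$, $a_1=a_2=a_3=1$, and $f=1-t^8$. Then $f_2=1-\frac54t^4$ and $f_3=1-\frac32t^2$, and \eqref{eqn:identity} reads
\[
1-t^8=\left(1-\tfrac12t^4\right)^2+\left(t^2-\tfrac12t^4\right)^2+t^6\left(1-\tfrac32t^2\right).
\]
So the conic $z^2=1-\frac32t^2$ is a rational multisection of the quadric bundle $x_1^2+x_2^2+x_3^2=1-t^8$. There is no rational section, since the fibers over $|t|>1$ have no real points.
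\end{exmp}

\section{Multisections and unirationality}\label{sec:multisections}

Now we apply Corollary~\ref{cor:conic} on the generic line through the given point of the base.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose coordinates as in Lemma~\ref{lem:normal-form}. In case (1) of that lemma, $\pi$ has a rational section. So assume that $\varphi$ contains $\langle a_1,\dots,a_r,-f\rangle$ as in case (2).

Set $s_i=t_i/t_1$ for $i\geq 2$ and $K=k(s_2,\dots,s_n)$, so that $k(\PP^n)=K(t_1)$. As an element of $K[t_1]$, the polynomial $f=f(t_1,s_2t_1,\dots,s_nt_1)$ has degree at most $2^r$ and constant term $a_1$. By Corollary~\ref{cor:conic}, there is an extension $F=K(u)$ of $K(t_1)$ of degree at most $2$ over which $\langle a_1,\dots,a_r\rangle$ represents $f$. Thus $\varphi$ is isotropic over $F$. Since $F=k(s_2,\dots,s_n,u)$ is purely transcendental over $k$, it defines a rational multisection of degree at most $2$. By Proposition~\ref{prop:enriques}, $X$ is unirational.
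\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chatelet}]
Homogenize $f$ to a form of degree $2^r$. The variety $q(x)=f(t)$ is birational to the quadric bundle of type $(0,\dots,0,2^{r-1})$ defined by $q\perp\langle-f\rangle$. A $k$-point with $f\neq0$ lies on a smooth fiber, so Theorem~\ref{thm:main} applies. Conversely, a unirational variety over an infinite field has a dense set of rational points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $s$ and $t$ be affine coordinates on the two factors. The matrix of the bundle consists of $r\times r$ blocks
\[
\varphi=\begin{pmatrix} Q_1(s) & M(s,t)\\ M(s,t)^T & Q_2(t)\end{pmatrix},
\]
and $\det\varphi$ is a section of $\OO(2re,2re)=\OO(r2^r,r2^r)$.

Over $k=\CC(s)$, this matrix defines a quadric bundle over $\PP^n_k$ of type $(0,\dots,0,e,\dots,e)$, with $r$ zeros. Choose $p\in\CC^n$ such that $\det\varphi(s,p)$ is not identically zero. Then the fiber over $p$ is smooth. The block $Q_2(p)$ is a quadratic form over $\CC$ in $r\geq 2$ variables, so it has a nontrivial zero, and this is a $k$-point of the fiber. By Theorem~\ref{thm:main}, $\varphi$ is isotropic over an extension of $\CC(s,t)$ of degree at most $2$ that is purely transcendental over $k$, and hence over $\CC$. This proves the first assertion.

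The hypersurfaces of the given type form a base point free linear system on the projective bundle, so a general one is smooth by Bertini's theorem.

Finally, assume that $2^n>r$. For each $D$, the nonzero vectors with entries in $\CC[s,t]$ of degree at most $D$ are parametrized, up to scalars, by a projective space. So the matrices $\varphi$ that have an isotropic vector of this kind form a closed set. It therefore suffices to find one anisotropic $\varphi$ of the given type. Let $\nu=\min(n,r)$. Since $2^\nu>r$, there are distinct nonconstant squarefree monomials $m_1,\dots,m_r$ in $\nu$ variables. They have degree at most $r\leq 2e$, so the diagonal form
\[
\varphi=\langle m_1(s),\dots,m_r(s),m_1(t),\dots,m_r(t)\rangle
\]
has the given type after homogenization. The exponent vectors of its $2r$ entries are distinct modulo $2$. For any nonzero polynomial vector $x$, the nonzero terms $\varphi_{ii}x_i^2$ therefore have distinct leading monomials, and so $\varphi(x)\neq 0$.
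\end{proof}

\subsection{Pfister forms}

When the constant form is multiplicative, one quadratic extension solves many equations at once. Recall that an $m$-fold \defi{Pfister form} is a tensor product $\psi=\langle 1,-c_1\rangle\otimes\dots\otimes\langle 1,-c_m\rangle$. We will use the following standard consequence of Milnor's exact sequence.

\begin{lem}\label{lem:milnor}
Let $\psi$ be a Pfister form over a field $K$, and let $h\in K(u)^\times$. Suppose that $h$ takes the value $1$ at some $K$-point of $\PP^1$, and that $\psi$ is isotropic over the residue field of every closed point of $\PP^1_K$ at which $h$ has odd order. Then $\psi$ represents $h$ over $K(u)$.
\end{lem}

\begin{proof}
An isotropic Pfister form is hyperbolic \cite[Theorem X.1.7]{Lam}. So all second residues of the Witt class of $\psi\otimes\langle1,-h\rangle$ vanish. By \cite[Theorem IX.3.1]{Lam}, a class in $W(K(u))$ with this property comes from $W(K)$. Specializing at the given $K$-point shows that our class is zero. Hence $\psi\cong h\psi$ over $K(u)$. Since $\psi$ represents $1$, it represents $h$.
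\end{proof}

\begin{thm}\label{thm:pfister}
Let $\psi$ be an $m$-fold Pfister form over $k$, with $m\geq 1$. Let $h_1,\dots,h_M\in k[t_1,\dots,t_n]$ be polynomials of even degree with constant term $1$, and suppose that
\[
\deg h_1+\dots+\deg h_M\leq 2^{2^m}.
\]
Then there is an extension $F$ of $k(t_1,\dots,t_n)$ of degree at most $2$, purely transcendental over $k$, over which $\psi$ represents every $h_j$. In particular, the fiber product of the quadric bundles $\psi(x)=h_j(t)$ is unirational.
\end{thm}

\begin{proof}
As in the proof of Theorem~\ref{thm:main}, we regard the $h_j$ as polynomials in $t=t_1$ over $K=k(s_2,\dots,s_n)$. This does not change their degrees or constant terms. Let $f\in K[t]$ be the product of the distinct irreducible factors of $h_1\cdots h_M$, scaled so that $f(0)=1$. Write $\psi=\langle 1,a_2,\dots,a_r\rangle$ with $r=2^m$, and let $F=K(u)$ and $x\in F^r$ be as in Corollary~\ref{cor:conic}. We check the hypotheses of Lemma~\ref{lem:milnor} for each $h_j$.

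There is a $K$-point over $t=0$, and $h_j$ takes the value $1$ there. Now let $y$ be a closed point of the $u$-line at which $h_j$ has odd order. Since $\deg h_j$ is even, $y$ does not lie over $t=\infty$, so it lies over a zero of $f$. Its ramification index over the $t$-line is odd and at most $2$, and so equals $1$. Thus $f=\psi(x)$ has a simple zero at $y$. The entries of the vector \eqref{eqn:vector} are integral over $K[t]$, hence regular at $y$. They do not all vanish at $y$, because then $\psi(x)$ would vanish to order at least $2$. So $x(y)$ is an isotropic vector for $\psi$ over the residue field of $y$, and Lemma~\ref{lem:milnor} applies.

Over $F$, the generic fiber of the fiber product becomes a product of smooth quadrics with rational points, which gives the last assertion.
\end{proof}

In cohomological terms, one rational change of variable of degree at most two kills all of the classes $(c_1)\cup\dots\cup(c_m)\cup(h_j)$, provided that they have at most $2^{2^m}$ poles in total. For $m=1$, this is the problem of killing Brauer classes with constant residue that was studied in \cite{Mestre}.

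\subsection{Larger degrees}

One might hope to bound the range of Corollary~\ref{cor:chatelet} by extending the nonexistence theorem of \cite{DJR} from conics to quadrics. We close by showing that, already for quadric surfaces, the degree two case of such an extension would decide the arithmetic question from the introduction.

\begin{prop}\label{prop:beyond}
Let $k$ be a field of characteristic zero, let $\psi=\langle1,-a,-b,ab\rangle$ with $a,b\in k^\times$, and let $f\in k[t]$ be squarefree of even degree $d>0$ with $f(0)=1$. If the quadric surface bundle $\psi(x)=f(t)$ has no rational multisection of degree $2$, then there is a smooth geometrically rational variety over $k$ whose set of $k$-points is nonempty but not Zariski dense.
\end{prop}

\begin{proof}
Put $s=1/t$. Let $L=k[s]/(s^df(1/s))$, an \'etale algebra of degree $d$, and let $\theta\in L$ be the class of $s$. Let $W$ be the $k$-variety of triples $(\epsilon,y_1,y_2)\in k\times L\times L$ such that $1+\epsilon\theta$ is invertible and
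\[
ay_1^2+by_2^2=a(1+\epsilon\theta).
\]
Over $\bar k$ it is given by equations $u_iv_i=1+\epsilon\theta_i\neq 0$ for $1\leq i\leq d$. So $W$ is smooth and geometrically rational, and it contains the $k$-point $(0,1,0)$.

Suppose that $W(k)$ is dense, and choose a $k$-point with $\epsilon\neq 0$. The equation $z^2=a(1+\epsilon s)$ defines a quadratic extension $k(z)$ of $k(t)$. The point $z=\infty$ lies over $t=0$, so $f$ takes the value $1$ there. The poles of $f$ have even order. At a zero of $f$, the residue field is an $L$-algebra in which $z^2=ay_1^2+by_2^2$ and $z\neq 0$, so $\psi$ is isotropic over it. By Lemma~\ref{lem:milnor}, $\psi$ represents $f$ over $k(z)$. This is a rational multisection of degree $2$, contrary to the hypothesis.
\end{proof}

\end{document}
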